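\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Coagulation and Annihilation Reactions in a Chain of Quenched Traps:
The Reactions Change the Aging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coagulation ($A+A\to A$) and annihilation ($A+A\to 0$) on a
one-dimensional lattice of quenched traps whose mean escape times have a
power law tail with exponent $0<\gamma<1$. In mean field theory the reactions
leave the aging distribution of particles over trap depths unchanged. Whether
this remains true in one dimension has been an open question. We prove that it
fails for every $\gamma$. The depth distribution of the survivors has a
scaling limit, which is the same for both reactions and all initial
concentrations. It has the same two power law branches as the free
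distribution, but the crossover between them lies deeper by a factor larger
than $\sqrt{\pi/3}$, and at least $1.18$ for $\gamma=1/2$. The asymptotic
concentrations for the two reactions are nevertheless in the ratio $2:1$.
\end{abstract}

\maketitle

\section{Introduction}

A particle that moves among traps with a broad distribution of escape times is
found in deeper traps the longer one waits. This is the simplest mechanism of
aging~\cite{bouchaud,monthusbouchaud}. If the particles also react on contact,
the survivors form a selected population, and there is no obvious reason why
they should age as free particles do.

Sokolov, Yuste, Ruiz-Lorenzo, and Lindenberg~\cite{syrl} found that in a mean
field model they do. Neither $A+A\to A$ nor $A+A\to0$ alters the normalized
distribution of particles over leaving rates, and simulations in three
dimensions agree. Their theory does not apply in one dimension. There, however,
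their simulations still gave the ratio $2:1$ of the two concentrations, which
in the mean field model follows from the invariance. They left open whether the
distribution is insensitive to the reactions in one dimension as well.

Much is known about the chain without reactions. Fontes, Isopi, and
Newman~\cite{fin} constructed the scaling limit of one walker. The limiting law
of the depth of its trap appears in~\cite{bac}, and physical analyses are given
in~\cite{bertin,monthus}. With reactions, the closest work is that of Sch\"utz
and Mussawisade~\cite{sm}. They reduced the local concentration in any fixed
landscape to the motion of two walkers in a dual medium, and then averaged over
the disorder with a factorization approximation. Pfaffian and determinantal
formulas for fixed inhomogeneous rates have since been
developed~\cite{gptz,sniady}, and reactions in the Sinai landscape have been
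treated by renormalization~\cite{ldm}. To our knowledge none of this work
determines whether the reactions change the depth distribution.

We answer this question without approximation, and we state the answer at once.
Put
\begin{equation}
\alpha=\frac{\gamma}{1+\gamma}\in\left(0,\tfrac12\right),
\end{equation}
and let $w$ be the mean escape time of the occupied trap, in units of
$t^{1-\alpha}$ if the tail is a pure power. As $t\to\infty$ the law of $w$
converges both for free particles and for survivors. Each limiting density
behaves as $w^{-\gamma}$ for small $w$ and as $w^{-1-\gamma}$ for large $w$.
Let $w_F$ and $w_R$ be the depths at which the two asymptotes intersect, for
free and for reacting particles respectively. Invariance would give $w_R=w_F$.
Our main result is that \emph{for every $0<\gamma<1$, for both reactions, and
for every initial concentration,}
\begin{equation}
\frac{w_R}{w_F}\;\ge\;\frac{2\,\Gamma(1+\alpha)}{\sqrt{3\,\Gamma(1+2\alpha)}}
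\;>\;\sqrt{\frac{\pi}{3}}\;>\;1 .
\label{main}
\end{equation}
The proof does not compute the average over two walkers. It combines two
Cauchy-Schwarz inequalities, one for the gap between neighboring particles and
one for the Green function of a single particle.

In Sec.~\ref{model} we define the model and its scales. In
Sec.~\ref{reactions} we derive exact relations that hold at all times in the
presence of reactions. In Sec.~\ref{solution} we obtain the limiting
distributions, and in Sec.~\ref{shift} we prove Eq.~(\ref{main}). In
Sec.~\ref{amplitudes} we sharpen the bound and make a comparison with published
simulations. Section~\ref{conclusions} is a summary, and the Appendix contains
two estimates on heat kernels.

\section{The trap model on a chain}
\label{model}

Each site $x\in\mathbb Z$ carries a trap with mean escape time $\tau_x\ge1$,
which we call its depth, and leaving rate $\omega_x=1/\tau_x$. The depths are
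independent and identically distributed, and $\mathrm{Prob}(\tau>y)$ is
regularly varying in $y$ with index $-\gamma$, $0<\gamma<1$. The basic example
is the law $\mathrm{Prob}(\tau>y)=y^{-\gamma}$ of~\cite{syrl}. We write
$\av{\cdot}$ for the average over the depths, and $P$ and $E$ for probability
and expectation in a given landscape. By the ergodic theorem, the averaged
concentrations below equal the spatial averages along almost every infinite
chain.

It is convenient to realize all motions at once. From each site $x$ to each of
its two neighbors we draw arrows at the times of independent Poisson processes
of rate $\omega_x/2$. Let $X^x_t$ be the path that starts at $x$ and follows
the arrows. Each path is a walk of the trap model. It is a martingale, and all
its moments are finite because the rates are bounded. Two paths are independent
until they meet, they coincide afterwards, and they never cross.

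Without reactions the particles move independently. If there is initially one
per site, the mean number at the origin is
\begin{equation}
v(t)=\sum_x\pi(x),\qquad \pi(x)=P(X^x_t=0).
\end{equation}
Translation invariance gives
$\av{h(\tau_0)v(t)}=\langle E\,h(\tau_{X^0_t})\rangle$ for bounded $h$. The
free depth distribution is therefore the law of $\tau_0$ weighted by $v(t)$.
The mean jump rate, the mean square displacement, and the mean number of
distinct sites visited are
\begin{equation}
\Omega(t)=\av{\omega_0v(t)},\qquad
\sigma^2(t)=\av{E(X^0_t)^2}=\int_0^t\Omega(r)\,dr,\qquad
S(t)=\sum_x\av{P(X^x\text{ visits }0\text{ by time }t)} .
\label{free}
\end{equation}

We choose a length scale $n=n_t$ and a depth scale $a=a_t$ such that
\begin{equation}
na=t,\qquad n\,\mathrm{Prob}(\tau>a)\to1\quad(t\to\infty).
\end{equation}
Such scales exist, and $n_t$ is regularly varying with index
$\alpha$~\cite{bgt}. In the basic example $n=t^\alpha$ and $a=t^{1-\alpha}$.

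\section{Depth distribution with reactions}
\label{reactions}

Let the sites be occupied at time zero independently of each other and of the
depths, with probability $\rho\in(0,1]$. Particles follow the arrows and react
on meeting. We set $\mu=1$ for coagulation and $\mu=2$ for annihilation. Let
$u_\mu(t)$ be the probability that the origin is occupied. The concentration is
$c_\mu(t)=\av{u_\mu(t)}$, and the depth distribution of the survivors is the
law of $\tau_0$ weighted by $u_\mu(t)/c_\mu(t)$.

Let $N$ be the number of sites $x$ with $X^x_t=0$, and put $u(t)=P(N\ge1)$.
The origin is occupied if at least one ($\mu=1$) or an odd number ($\mu=2$) of
these sites was occupied initially. This familiar relation between the two
reactions (see~\cite{bab}) gives $u_\mu\le u$ and
\begin{equation}
\mu u_\mu=u-E[z^N;N\ge1],\qquad z=1-\mu\rho\in[-1,1).
\label{parity}
\end{equation}

We shall use the reflection argument of Karlin and McGregor~\cite{km} in the
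following form. Suppose two chains with the same rates move independently until
they meet, and together afterwards. Then an antisymmetric function of their
positions has the same expectation as for an independent pair. Indeed, an
independent pair is exchangeable once it has met, so the paths that have met
contribute zero in both cases.

We first apply this to the dual walkers of~\cite{sm}. Let
$Y^y=\min\{x:X^x_t\ge y\}$, so that $N=Y^1-Y^0$. Read the arrows backward from
time $t$. Then $Y^y$ is the endpoint of a walk from $y$ that steps from $x$ to
$x+1$ at an arrow $x\to x-1$, and from $x$ to $x-1$ at an arrow $x-1\to x$. Two
such walks use different arrows until they meet. Write $A(x)=P(X^x_t>0)$ and
$\nabla h(x)=h(x)-h(x-1)$. The laws of $Y^1$ and $Y^0$ are $k=\nabla A$ and
$k+\nabla\pi$. Hence, for bounded odd $h$,
\begin{equation}
E\,h(N)=\sum_{x,x'}h(x'-x)\,[k(x)+\nabla\pi(x)]\,k(x').
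\label{dual}
\end{equation}
For $h=\sgn$ the term $k(x)k(x')$ cancels and the sum over $x$ telescopes. Thus
\begin{equation}
u(t)=\sum_x[\pi(x-1)+\pi(x)]\,k(x)=2\int\pi(x)\,dA(x),
\label{u}
\end{equation}
where $\pi$ and $A$ are interpolated linearly in the integral.

Next take $h(i)=\sgn(i)z^{|i|}$. The partial sums of $\sum_i z^i$ are bounded
by $2/(1-z)$, so summation by parts gives
\[
\Big|\sum_{i\ge1}z^i\,[k(x+i)-k(x-i)]\Big|\le\frac{2}{1-z}\sum_y|\nabla k(y)| .
\]
The backward equation, the current across the bond $(0,1)$, and detailed
balance give in turn
\[
\nabla k(y+1)=2\tau_y\,\partial_tA(y)
=\tau_y[\omega_0P(X^y_t=0)-\omega_1P(X^y_t=1)]=P(X^0_t=y)-P(X^1_t=y).
\]
Therefore $\sum_y|\nabla k(y)|\le2P(X^0_t\ne X^1_t)$. Since $k+\nabla\pi$ is a
probability distribution, Eqs.~(\ref{parity}) and (\ref{dual}) yield
\begin{equation}
|\mu u_\mu(t)-u(t)|\le\frac{4}{\mu\rho}\,P(X^0_t\ne X^1_t).
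\label{thin}
\end{equation}
This will reduce both reactions and all $\rho$ to the single quantity $u$.

We now turn to the gap $D_t=X^1_t-X^0_t\ge0$ and its first three moments. It is
a martingale, so $ED_t=1$. As long as it is positive, it jumps by $\pm1$ at
total rate $\omega_{X^0_t}+\omega_{X^1_t}$. When $N\ge1$ there is exactly one
$x$ with $X^x_t=0\ne X^{x+1}_t$, and exactly one with $X^x_t=0\ne X^{x-1}_t$.
By translation invariance,
\begin{equation}
\av{ED_t^2}=1+2\int_0^tJ(r)\,dr,\qquad J(t)=\av{\omega_0u(t)} .
\label{D2}
\end{equation}

The cube of the difference is antisymmetric, so we may compute it with
independent walkers $X=\xi$ and $X'=1+\xi'$. In a given landscape $\xi$ and
$\xi'$ are independent and have mean zero. Hence
\[
E(1+\xi'-\xi)^3=1+3E\xi^2+3E\xi'^2+E\xi'^3-E\xi^3 .
\]
After the disorder average $\xi$ and $\xi'$ have the same law, and
\begin{equation}
\av{ED_t^3}=1+6\sigma^2(t).
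\label{D3}
\end{equation}
The Cauchy-Schwarz inequality $\av{ED^2}^2\le\av{ED}\av{ED^3}$ now bounds the
activity of the reacting system by that of the free one,
\begin{equation}
\Big[1+2\int_0^tJ(r)\,dr\Big]^2\le1+6\int_0^t\Omega(r)\,dr .
\label{first}
\end{equation}

The same argument shows which form of the mean field invariance does hold on
the chain. For bounded $h$, apply it to the antisymmetric function
$(x'-x)[h(\tau_x)+h(\tau_{x'})]$. The average for independent walkers is
\[
\av{E(1-\xi)h(\tau_X)}+\av{E(1+\xi')h(\tau_{X'})}=2\av{E\,h(\tau_X)}.
\]
Take $\mu=\rho=1$, and let $L_\pm$ be the distances from the origin to the
nearest survivors on its two sides. Translation invariance then gives
\begin{equation}
\av{h(\tau_0)\,E\Big[\frac{L_-+L_+}{2};\,N\ge1\Big]}=\av{h(\tau_0)\,v(t)} .
\label{voronoi}
\end{equation}
Thus \emph{the survivor nearest to a randomly chosen point has exactly the free
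depth distribution, at all times}. A typical survivor can have a different
distribution only through a correlation between its depth and its distance to
its neighbors.

\section{Solution for the long-time depth distribution}
\label{solution}

To pass to long times we describe a landscape by a measure $m$ on the line. The
associated process has generator $\frac12\frac{d}{dm}\frac{d}{dx}$, and is
Brownian motion with the clock $\int\ell(y)\,m(dy)$, where $\ell$ is the local
time~\cite{im,kw}. Let $p_r(x,y)$ be its symmetric transition density with
respect to $m$, interpolated linearly across gaps in the support. Let $T_0$ be
the hitting time of the origin, and put
\begin{equation}
G(x,y)=\int_0^\infty e^{-r}p_r(x,y)\,dr,\qquad
f(x)=E_xe^{-T_0}=\frac{G(x,0)}{G(0,0)} .
\end{equation}
We need the following standard facts~\cite{im,kw}. The density $p_r$ is
continuous and positive, and $p_r(x,x)$ decreases with $r$. The equation
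$dy'=2y\,dm$ has a positive increasing solution $y_+$ and a positive decreasing
solution $y_-$, with constant Wronskian $W$. In terms of these,
\begin{equation}
G(x,x')=\frac{2}{W}\,y_+(x)y_-(x')\quad(x\le x'),\qquad
G(0,0)=\frac{2}{|f'(0+)|+|f'(0-)|+2m(\{0\})} .
\label{green}
\end{equation}

The chain at time $t$ corresponds, at time $1$, to
\[
m^t=\sum_x\frac{\tau_x}{a}\,\delta_{x/n}.
\]
By the stable limit theorem, the restrictions of $m^t$ to the two open half
lines converge in law to those of the measure $m_*$ of~\cite{fin}. Its atoms
form a Poisson process with intensity $dx\,F(dw)$, where
$F(dw)=\gamma w^{-1-\gamma}dw$. This measure is stationary, has full support,
and has almost surely no atom at the origin.

For any of these measures let $A(x)=P_x(X_1>0)$, and define
\begin{equation}
\phi(m)=2\int p_1(x,0)\,dA(x),\qquad
\psi(m)=\int p_1(x,0)\,dx,\qquad
M(m)=\int P_x(T_0\le1)\,dx .
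\end{equation}
With $w=\tau_0/a$, Eq.~(\ref{u}) and the definitions of Sec.~\ref{model} read
\begin{equation}
u(t)=w\,\phi(m^t),\qquad v(t)=n\,w\,\psi(m^t),\qquad S(t)=n\av{M(m^t)} .
\label{scaled}
\end{equation}

The Appendix proves two statements.
\begin{enumerate}
\item[(A)] For $m_*+w\delta_0$ with $w\ge0$, and for $m^t$ with $t$ large and
any positive mass at the origin,
\[
p_1(x,0)+f(x)\le\Lambda e^{-\varepsilon|x|}\qquad\text{for all }x .
\]
Here $\Lambda$ does not depend on the mass at the origin,
$\av{\Lambda^2}\le C$, and $C$ and $\varepsilon>0$ are constants.
\item[(B)] Suppose $m_i(\{0\})\to m(\{0\})$, and suppose $m_i((0,x])$ and
$m_i([-x,0))$ converge to the corresponding masses of $m$ at all continuity
points $x>0$. If $m$ has full support, then $p_1(\cdot,0)$ converges locally
uniformly and $A$ converges pointwise.
\end{enumerate}
Since $P_x(T_0\le1)\le ef(x)$, statement (A) shows that $dA$ is a probability
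measure and that $\phi$, $\psi$, and $M$ are at most a constant times
$\Lambda$.

Let $\av{\cdot}_w$ denote the average with $\tau_0$ held equal to $aw$, and put
\[
\Phi(w)=\av{\phi(m_*+w\delta_0)},\qquad \Psi(w)=\av{\psi(m_*+w\delta_0)}
\qquad(w\ge0).
\]
We claim that
\begin{equation}
\av{\phi(m^t)}_{w_t}\to\Phi(w),\qquad \av{\psi(m^t)}_{w_t}\to\Psi(w)
\qquad\text{whenever }w_t\to w\ge0 .
\label{conv}
\end{equation}
To see this, realize the convergence of $m^t$ almost surely by Skorokhod's
theorem, and insert into the integrals a continuous cutoff that equals one on
$|x|\le L$. The truncated integrals converge by (B), and they are uniformly
integrable by (A). The error due to the cutoff is $O(e^{-\varepsilon L})$ in
the mean, uniformly in $t$. This proves the claim. The same argument shows that
$\Phi$ and $\Psi$ are continuous on $[0,\infty)$. They are also bounded and
strictly positive. We write
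\begin{equation}
U(w)=w\Phi(w),\qquad V(w)=w\Psi(w),\qquad
j=\Phi(0),\qquad b=\Psi(0),\qquad s=\av{M(m_*)} .
\end{equation}

We next remove the dependence on $\mu$ and $\rho$. The paths $X^0$ and $X^1$
have met by a time $T\le t$ if no arrow has left the origin and $X^1$ has
reached it. Therefore
\[
\av{P(X^0_t\ne X^1_t)}_w\le\frac{T}{aw}
+\av{P(X^1\text{ does not visit }0\text{ by time }T)} .
\]
The last term does not involve $\tau_0$, and it vanishes as $T\to\infty$ by
recurrence. Equations~(\ref{thin}), (\ref{scaled}), and (\ref{conv}) now give
\begin{equation}
\mu\av{u_\mu(t)}_w\to U(w),\qquad n^{-1}\av{v(t)}_w\to V(w),
\label{UV}
\end{equation}
locally uniformly on $(0,\infty)$.

Consider now deep traps. If $m$ has mass $w>0$ at the origin, let
$q=wp_1(0,0)$ be the probability of being there at time $1$ after starting
there. The strong Markov property at $T_0$ and the monotonicity of $p_r(0,0)$
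give
\begin{equation}
qM\le w\psi\le M .
\label{sandwich}
\end{equation}
On the lattice we also have $q\le u\le1$. Neither $M$ nor $f$ depends on $w$.
By Eq.~(\ref{green}), $wG(0,0)\to1$ as $w\to\infty$, and since
$wG(0,0)\le1-(1-q)/e$ it follows that $q\to1$. Passing to the limit in
$q\le u\le1$ with the help of (B), we find
\begin{equation}
U(w)\sim jw,\quad V(w)\sim bw\quad(w\to0);\qquad\qquad
U(w)\to1,\quad V(w)\to s\quad(w\to\infty).
\label{ends}
\end{equation}

It remains to integrate over the depth of the origin. By (A) and
Eq.~(\ref{sandwich}), both left sides in Eq.~(\ref{UV}) are at most a constant
times $\min(1,w)$. The tails of $F_t(dw)=n\,\mathrm{Prob}(\tau/a\in dw)$
converge to those of $F$. By Karamata's theorem~\cite{bgt},
$\int_0^\delta w\,F_t(dw)\to\gamma\delta^{1-\gamma}/(1-\gamma)$. We may
therefore integrate Eq.~(\ref{UV}) against $F_t$, with any bounded continuous
test function. For the concentrations this gives
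\begin{equation}
c_\mu(t)\sim\frac{c_*}{\mu\,n_t},\qquad c_*=\int U\,dF\in(0,\infty).
\label{conc}
\end{equation}
The law of the rescaled depth $\tau/a$ converges weakly to the law with density
\begin{equation}
P_F(w)=V(w)\,\gamma w^{-1-\gamma}\quad\text{(free particles)},\qquad
P_R(w)=\frac{U(w)}{c_*}\,\gamma w^{-1-\gamma}\quad\text{(survivors)}.
\label{laws}
\end{equation}
The limits depend only on $\gamma$. In particular,
\emph{$c_1(t)\sim2c_2(t)$, and the two reactions lead to the same limiting
distribution}. By Eq.~(\ref{ends}), the crossover depths defined in the
Introduction are
\begin{equation}
w_F=s/b,\qquad w_R=1/j .
\label{cross}
\end{equation}

The three constants also govern the global quantities. If $\tau_0$ is random
rather than fixed, then $\tau_0/a\to0$, so Eqs.~(\ref{scaled}) and
(\ref{conv}) give the first two of the relations
\begin{equation}
J(t)\sim j\,\frac{n_t}{t},\qquad \Omega(t)\sim b\,\frac{n_t^2}{t},\qquad
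S(t)\sim s\,n_t .
\label{global}
\end{equation}
For the third, Eq.~(\ref{sandwich}) bounds
$|S(t)-\av{v(t)}_w|/n$ by $\av{M^2}^{1/2}\av{(1-q)^2}_w^{1/2}$, and we let
first $t$ and then $w$ tend to infinity.

\section{Shift of the crossover}
\label{shift}

We must show that $js<b$. Insert Eq.~(\ref{global}) into Eq.~(\ref{first}). By
Karamata's theorem $\int_0^tJ\sim jn/\alpha$ and
$\int_0^t\Omega\sim bn^2/(2\alpha)$, so that
\begin{equation}
j^2\le\tfrac34\,\alpha\,b .
\label{ineq1}
\end{equation}
This eliminates the reactions from the problem. What we still need is a bound
on the range of one walker in terms of its root mean square displacement. The
general bound for martingales has the constant $\sqrt3$~\cite{dgm}, whereas a
constant below $\sqrt{8/3}$ is required. We gain the difference from the
stationarity of the landscape.

The law of $m_*$ is unchanged if lengths are multiplied by $r^\alpha$ and
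masses by $r^{1-\alpha}$, an operation that multiplies times by $r$. Hence
$\av{\int P_x(T_0\le r)\,dx}=sr^\alpha$ and
$\av{\int p_r(x,0)\,dx}=br^{2\alpha-1}$. Taking Laplace transforms,
\begin{equation}
\av{\int f(x)\,dx}=s\,\Gamma(1+\alpha),\qquad
\av{\int G(0,x)\,dx}=b\,\Gamma(2\alpha).
\label{laplace}
\end{equation}

Let $g(x)=G(x,x)$ and $\zeta=\frac12\ln(y_+/y_-)$. Equation~(\ref{green})
gives the classical representation (compare~\cite{dh})
\begin{equation}
G(x,y)=\sqrt{g(x)g(y)}\;e^{-|\zeta(x)-\zeta(y)|},\qquad \zeta'=1/g .
\label{rep}
\end{equation}
In particular $G$ is a positive semidefinite kernel. For $h_1$ and $h_2$ each
equal to $1$ or $1/g$, define
\[
B(h_1,h_2)=\av{\int h_1(0)G(0,y)h_2(y)\,dy}
=\lim_{L\to\infty}\frac1L\av{\int_0^L\!\!\int_0^Lh_1(x)G(x,y)h_2(y)\,dx\,dy}.
\]
The two expressions agree by stationarity and monotone convergence. The second
one shows that the Cauchy-Schwarz inequality applies,
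\begin{equation}
B(1/g,1)^2\le B(1,1)\,B(1/g,1/g).
\label{cs}
\end{equation}
Here $B(1/g,1)$ and $B(1,1)$ are the two averages in Eq.~(\ref{laplace}). For
the last factor we use Eq.~(\ref{rep}) and the inequality between the geometric
and arithmetic means:
\begin{align*}
B(1/g,1/g)&\le\frac12\av{\int e^{-|\zeta(y)-\zeta(0)|}
\Big[\frac1{g(0)}+\frac1{g(y)}\Big]dy}\\
&=\av{\int e^{-|\zeta(y)-\zeta(0)|}\,\zeta'(y)\,dy}\le2 .
\end{align*}
The two terms in the bracket contribute equally, by stationarity and the
substitution $y\to-y$. Equation~(\ref{cs}) thus becomes
\begin{equation}
s^2\,\Gamma(1+\alpha)^2\le2b\,\Gamma(2\alpha).
\label{ineq2}
\end{equation}

When we multiply Eqs.~(\ref{ineq1}) and (\ref{ineq2}), the unknown constant $b$
drops out of the ratio of the crossover depths:
\begin{equation}
\Big(\frac{w_R}{w_F}\Big)^2=\frac{b^2}{j^2s^2}
\ge\frac{2\,\Gamma(1+\alpha)^2}{3\alpha\,\Gamma(2\alpha)}
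=\frac{4\,\Gamma(1+\alpha)^2}{3\,\Gamma(1+2\alpha)} .
\end{equation}
The right side decreases strictly with $\alpha$, because the digamma function
is increasing. At $\alpha=1/2$ it equals $\pi/3$. Since $\alpha<1/2$, this
proves Eq.~(\ref{main}).

The densities in Eq.~(\ref{laws}) are continuous, and
\begin{equation}
\lim_{w\to\infty}\frac{P_R(w)}{P_F(w)}
=\frac{w_R}{w_F}\,\lim_{w\to0}\frac{P_R(w)}{P_F(w)} .
\end{equation}
They therefore define different laws, and the distance between the two depth
distributions does not tend to zero as $t\to\infty$. We conclude that
\emph{in one dimension the reactions change the aging distribution for every
$0<\gamma<1$}. Relative to the free system, they favor the deepest traps over
the shallowest ones.

There is a simple interpretation. For $\mu=\rho=1$, a survivor in a trap of
depth $aw$ contains on average about $nV(w)/U(w)$ of the original particles. By
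Eq.~(\ref{voronoi}) this is also its mean distance to its two neighbors.
Survivors in very shallow traps are thus heavier and more isolated than those
in very deep ones, by the factor $w_R/w_F$.

\section{Explicit amplitudes and comparison with simulations}
\label{amplitudes}

Inequality~(\ref{ineq2}) uses only the stationarity and scaling of $m_*$. Its
Poisson structure allows us to compute $s$ and to improve the bound. Put
\[
\nu=1-\alpha,\qquad \kappa=\Gamma(1-\gamma).
\]
Then $\av{\exp(-\int\ell\,dm_*)}=\exp(-\kappa\int\ell^\gamma dx)$. This way of
averaging the clock is well known, see for instance~\cite{burov}.

We use the Ray-Knight theorems~\cite{ry} in the following form. Stop a Brownian
motion when its local time at a point other than its starting point first
exceeds $\ell\ge0$. Read the local time profile outward from the stopping
point. Toward the starting point it is a squared Bessel process of dimension
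$2$ started from $\ell$, and beyond the starting point it continues with
dimension $0$. In the opposite direction it is an independent process of
dimension $0$ started from $\ell$.

Let $Q_x$ be the semigroup of the process of dimension $2$ killed at rate
$\kappa\ell^\gamma$. Its generator is
$2\partial_\ell\,\ell\,\partial_\ell-\kappa\ell^\gamma$, and it is symmetric in
$L^2(d\ell)$. Let $\chi(\ell)$ be the survival probability of the process of
dimension $0$ under the same killing. The function $G(0,x)$ is the integral
over $\ell$ of the expected exponential of minus the clock, stopped as above at
$x$. Hence, for $x>0$,
\begin{equation}
\av{f(x)}=(Q_x\chi)(0),\qquad
\av{G(0,x)}=\int_0^\infty\chi\,Q_x\chi\,d\ell .
\label{rk}
\end{equation}

In the variable $y=\nu\sqrt{2\kappa}\,\ell^{1/(2\nu)}$, the bounded solution of
$2\ell\chi''=\kappa\ell^\gamma\chi$ with $\chi(0)=1$ is
\[
\chi=\frac{2^{1-\nu}}{\Gamma(\nu)}\,y^\nu K_\nu(y).
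\]
The generator of $Q_x$ annihilates $I_0(y)$ and $K_0(y)$. Their Wronskian,
multiplied by $2\ell$, is $1/\nu$, so the Green function of $Q_x$ from $\ell=0$
is $\nu K_0(y)$. We now use the integral~\cite{gr}
\[
\int_0^\infty y^{\lambda-1}K_\beta(y)K_\nu(y)\,dy
=\frac{2^{\lambda-3}}{\Gamma(\lambda)}\prod_{\pm,\pm}
\Gamma\Big(\frac{\lambda\pm\beta\pm\nu}{2}\Big),
\]
together with $d\ell=2\nu(2\kappa\nu^2)^{-\nu}y^{2\nu-1}dy$. The results are
\begin{align}
s\,\Gamma(1+\alpha)&=2\nu\int_0^\infty K_0\,\chi\,d\ell
=\nu^2\Big(\frac{2}{\kappa\nu^2}\Big)^{\nu}
\frac{\Gamma(\nu)\Gamma(2\nu)^2}{\Gamma(3\nu)},
\label{s}\\
g_0\equiv\av{G(0,0)}&=\int_0^\infty\chi^2\,d\ell
=\nu\Big(\frac{2}{\kappa\nu^2}\Big)^{\nu}
\frac{\Gamma(3\nu)\Gamma(2\nu)^2}{\Gamma(\nu)\Gamma(4\nu)} .
\end{align}

By Eq.~(\ref{rk}) and the spectral theorem, $\av{G(0,x)}$ is log-convex for
$x\ge0$. By Eq.~(\ref{green}), the magnitudes of the two slopes of $G(0,x)$ at
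the origin add up to $2$. Reflection symmetry then shows that $\av{G(0,x)}$ has
slope $-1$ at $0+$. It follows that $\av{G(0,x)}\ge g_0e^{-|x|/g_0}$, and hence
that $b\,\Gamma(2\alpha)\ge2g_0^2$. With Eqs.~(\ref{ineq1}) and (\ref{s}) this
gives
\begin{equation}
\frac{w_R}{w_F}\ge\frac{2\,\Gamma(1+\alpha)}{\sqrt{3\,\Gamma(1+2\alpha)}}\cdot
\frac{2\,\Gamma(3\nu)^2}{\nu\,\Gamma(\nu)^2\,\Gamma(4\nu)} .
\label{better}
\end{equation}
The right side exceeds $1.07$ at $\gamma=0.8$ and $1.18$ at $\gamma=0.5$. It
tends to $8/(3\sqrt3)\approx1.54$ as $\gamma\to0$.

We have performed no simulations, but Eq.~(\ref{s}) permits a comparison with
those in~\cite{syrl}. If $P_R$ were equal to $P_F$, their tails would force
$c_*=1/s$. For $\gamma=1/2$,
\[
s=\frac49\Big(\frac{9}{2\sqrt\pi}\Big)^{2/3}\frac{2\pi}{3\sqrt3}\approx1.000,
\]
so invariance would require $c_1(t)\approx1.000\,t^{-1/3}$. The fit reported
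in~\cite{syrl} is $0.881(1)\,t^{-0.3328(1)}$. Taken at face value, it says that
the deepest traps hold a share of the survivors about $13\%$ larger than their
share of free particles. This is consistent with our result. The proof does not
rely on the fit.

\section{Conclusions}
\label{conclusions}

We have determined the effect of coagulation and annihilation on aging in a
chain of quenched traps, for all regularly varying depth distributions with
$0<\gamma<1$. One prediction of the mean field theory of~\cite{syrl} survives:
the two reactions produce the same limiting depth distribution, and their
concentrations are asymptotically in the ratio $2:1$. The central prediction
does not. The common distribution differs from the free one, and its crossover
is displaced toward deeper traps by at least the factors in Eqs.~(\ref{main})
and (\ref{better}). The ratio $2:1$ is therefore not evidence of invariance. It
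follows from the parity estimate~(\ref{thin}). For coagulation from a full
lattice, the exact replacement for the invariance is Eq.~(\ref{voronoi}).

Some questions remain. We have not found closed forms for $c_*$ or $j$, and we
have no reason to think that our bounds are sharp. We have compared the two
ends of the ratio $P_R/P_F$ but have not shown that it is monotone in between.
Monotonicity would imply that the survivors sit in stochastically deeper traps
than free particles, and that $c_1(t)S(t)$ tends to a limit smaller than one.

\appendix*
\section{Estimates for the heat kernel}

Here we prove statements (A) and (B). In all the measures considered, the
origin belongs to the support, and gaps in the support have length at most one.
The transition operators are self-adjoint contractions of $L^2(m)$, with
Dirichlet form $\frac12\int h'^2dx$. The letter $C$ denotes constants, and
$g(x)=G(x,x)$.

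\begin{enumerate}
\item \emph{Green function.} On $(0,\infty)$ the function $f$ is convex and
decreasing, with $df'=2f\,dm$. Call the interval $(i,i+1]$, $i\ge0$, heavy if
its mass is at least $1$. These events are independent. Each has probability at
least $1/2$, for $m_*$ and for $m^t$ with $t$ large, because the probability of
containing an atom of mass greater than $1$ tends to $1-1/e$.

If $(i,i+1]$ is heavy, then the right derivative satisfies $-f'\ge2f(i+1)$ on
$[0,i]$. For $i\ge1$ this gives $f(i+1)\le f(i-1)/3$. Using odd $i$, and
arguing in the same way on the negative half line, we see that $\av{f(x)^2}$
decays exponentially in $|x|$, uniformly in $t$.

Let $i_0$ be the first heavy index, which has a geometric tail. By convexity,
\[
|f'(0+)|\ge2f(i_0+1)\ge2[1-(i_0+1)|f'(0+)|].
\]
Equation~(\ref{green}) then gives $g(0)\le2i_0+3$. It also gives $|g'|\le2$, so
that $g(x)\le g(0)+2|x|$.

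\item \emph{Proof of (A).} Let $x$ be in the support of $m$. Since $p_r(x,x)$
decreases, $p_{1/2}(x,x)\le Cg(x)$. Put
$H=[p_{1/2}(x,x)\,p_{1/2}(0,0)]^{1/2}$. For $r\ge1$, $p_r(x,0)$ is the matrix
element of the transition operator for time $r-\frac12$ between
$p_{1/4}(x,\cdot)$ and $p_{1/4}(0,\cdot)$. The spectral theorem gives
\[
p_r(x,0)\le H,\qquad |\partial_rp_r(x,0)|\le H\qquad(r\ge1).
\]
Thus $p_r(x,0)\ge p_1(x,0)-H(r-1)$. Integrating over
$1\le r\le1+p_1(x,0)/H$, we find $G(x,0)\ge p_1(x,0)^2/(2e^2H)$. Since
$G(x,0)=g(0)f(x)$, step 1 yields
\[
p_1(x,0)\le C\,(i_0+1+|x|)\,f(x)^{1/2}.
\]
Now set
\[
\Lambda=C\sup_x e^{\varepsilon|x|}(i_0+1+|x|)f(x)^{1/2}.
\]
This does not involve the mass at the origin. Because $f$ is monotone on each
half line, $\Lambda^2$ is bounded by a constant times the corresponding sum
over integers $x$. For small $\varepsilon$ that sum has bounded mean, by step 1
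and the Cauchy-Schwarz inequality. Finally $f\le f^{1/2}$, and interpolation
across gaps changes only the constant. This proves (A).

\item \emph{Proof of (B).} We use Stone's theorem~\cite{stone}, as stated in
the proof of Theorem~2.1 of~\cite{fin}. If nonzero locally finite measures
$m_i$ converge vaguely to a nonzero $m$, then the law of $X_1$, started from
any fixed point, converges weakly.

Since $m$ has full support, $m_i((0,1])$ is eventually bounded below. The
argument of step 1 then bounds $g(0)$ along the sequence. Hence $g(x)$,
$p_1(x,x)$, and $p_1(x,y)$ are bounded on compact sets, uniformly in $i$. The
spectral theorem also gives
\[
\frac12\int[\partial_yp_1(0,y)]^2dy\le\frac{p_1(0,0)}{e},
\]
so the functions $p_1(0,\cdot)$ are equicontinuous. By Stone's theorem, any
locally uniform limit of a subsequence is a continuous density, with respect to
$m$, of the limiting law of $X_1$. Full support makes this density unique.
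Thus $p_1(\cdot,0)$ converges locally uniformly.

For $A$, fix $x$, and let $0<\delta<1$ not be an atom of $m$. Then
$P_x(X_1>\delta)$ converges by Stone's theorem, while
\[
P_x(0<X_1\le\delta)\le C_x\,m_i((0,\delta])\to C_x\,m((0,\delta]).
\]
The last expression vanishes as $\delta\to0$. Hence $A(x)$ converges, which
completes the proof.
\end{enumerate}

\end{document}
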